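\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\En}{\mathbb E^n}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ee}{\mathrm e}
\newcommand{\lead}{\operatorname{in}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\title[Avoiding non-spherical sets]{Avoiding non-spherical sets in Euclidean Ramsey theory:\\ uniform and sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Leung and Yip recently proved that $\En\not\to(\ell_3,\alpha\ell_{22})$ for all $\alpha>0$. Conlon and F\"uhrer showed that every non-spherical set $X$ satisfies $\En\not\to(X,\ell_m)$ for some $m$ depending on $X$. We show that $m$ can be bounded in terms of $k=|X|$ alone, and that the best such bound is $k^{\Theta(k)}$. We also determine how many colors are needed in the theorem of Erd\H{o}s et al.\ that non-spherical sets are not Ramsey: $ek^k$ colors always suffice, and $k^{k-O(k^{3/4})}$ colors are sometimes necessary. The lower bounds come from an asymptotically sharp theorem on sums of algebraically independent dilates of a dense set.
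\end{abstract}
\maketitle

\section{Introduction}

Write $\En$ for Euclidean space of dimension $n$, and $\alpha\ell_m$ for a set of $m$ collinear points with consecutive distances $\alpha$, where $\ell_m=1\ell_m$. A \emph{copy} always means a congruent copy. The notation $\En\to(X,Y)$ means that each red--blue coloring of $\En$ has a red copy of $X$ or a blue copy of $Y$. A finite set is \emph{$r$-Ramsey} if, for some $n$, each $r$-coloring of $\En$ has a monochromatic copy of it. It is \emph{Ramsey} if this holds for all $r$, and \emph{spherical} if it lies on a sphere.

The basic negative result of the subject, due to Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus~\cite{EGMRSS}, is that a non-spherical set is never Ramsey. For a set of $k$ points, their method uses about $(2k)^k$ colors; see also Straus~\cite{Straus}. OpenAI~\cite{OpenAI} recently classified the Ramsey sets, and showed along the way that $(2k+1)^k$ colors suffice to avoid any non-Ramsey set of $k$ points. Positive results for non-spherical sets have involved few colors. For example, all three-point sets are $2$-Ramsey~\cite{EGMRSS}, and Hoff, Hu, and Liu~\cite{HHL} proved $\mathbb E^4\to(\ell_4,\ell_4)$ and $\mathbb E^7\to(\ell_3,\ell_6)$. We know of no earlier proof that the number of colors needed for non-spherical sets is unbounded.

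With two colors, one can avoid a non-spherical set in red at the price of forbidding only a long progression in blue. Conlon and Wu~\cite{CW} proved this for $\ell_3$, and Conlon and F\"uhrer~\cite{CF} proved that for every finite non-spherical $X$ there is an $m$ with
\begin{equation}\label{eq:CF}
 \En\not\to(X,\ell_m)\qquad\text{for all }n.
\end{equation}
Their value of $m$ comes from an equidistribution argument and depends on the shape and scale of $X$. When $X$ is a three-term progression, F\"uhrer and T\'oth~\cite{FT} asked whether the dependence on the scale can be removed. Currier, Moore, and Yip~\cite{CMY} showed that it can, and Leung and Yip~\cite{LY} sharpened their bound to
\begin{equation}\label{eq:LY}
 \En\not\to(\ell_3,\alpha\ell_{22})\qquad\text{for all }n\text{ and all }\alpha>0.
\end{equation}

We settle the uniformity question for all non-spherical sets, and find the order of growth of the answer. Our first theorem removes the dependence on both shape and scale from \eqref{eq:CF}.

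\begin{theorem}\label{thm:uniform}
Let $k\ge3$ and $m=(16k)^{2k}$. For every non-spherical set $X$ of $k$ points, every $\alpha>0$, and every $n$,
\[
 \En\not\to(X,\alpha\ell_m).
\]
The same holds with $\ell_m$ replaced by a subset $Y_k\subseteq\ell_m$ that depends only on $k$ and has $O\bigl(k^2(\log k)(4k)^k\bigr)$ points.
\end{theorem}

Our main result is that this superexponential growth is unavoidable.

\begin{theorem}\label{thm:lower}
For every sufficiently large $k$ there are a non-spherical set $X\subseteq\mathbb E^{k-2}$ of $k$ points and an integer
\[
 r\ge k^{k-O(k^{3/4})}
\]
such that $X$ is $r$-Ramsey. Consequently, for all sufficiently large $n$, we have $\En\to(X,Y)$ for every $Y\subseteq\En$ with at most $r$ points.
\end{theorem}

Thus the shortest blue progression that works for all non-spherical $k$-point sets has $k^{\Theta(k)}$ terms, and the smallest blue configuration that works has $k^{(1+o(1))k}$ points. For the number of colors we obtain more precise asymptotics. Let $\chi(k)$ be the least $r$ such that every $r$-Ramsey set of $k$ points is Ramsey.

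\begin{theorem}\label{thm:colors}
As $k\to\infty$,
\[
 k^{k-O(k^{3/4})}\le\chi(k)<ek^k.
\]
In particular, $\chi(k)^{1/k}\sim k$. The same bounds hold for the least number of colors that suffices to avoid any given non-spherical $k$-point set in all dimensions.
\end{theorem}

A non-spherical subset of $\mathbb E^d$ contains a non-spherical subset with at most $d+2$ points: take an affine basis and a point off its circumsphere. So for non-spherical sets, all three theorems can be read with the dimension in place of the number of points.

The coloring in Theorem~\ref{thm:uniform} is of the type used in~\cite{CF}; uniformity comes from choosing its frequency at random. The main work is in Theorem~\ref{thm:lower}. We first find a linear equation in $k$ variables that has a monochromatic solution under every coloring with $k^{k-O(k^{3/4})}$ colors. We then realize this equation by a nearly spherical configuration, using the classification in~\cite{OpenAI}.

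The framework is set up in Section~\ref{sec:framework}, and Section~\ref{sec:results} deduces the three theorems. The result on sums of dilates that underlies the lower bounds is proved in Section~\ref{sec:dilates}.

\section{A general framework}\label{sec:framework}

We begin by attaching a linear equation to each non-spherical set. We then find equations that require many colors, and show how to pass from such an equation back to a configuration. Throughout, $\T=\R/\Z$, $\|x\|_\T$ is the distance from $x$ to the nearest integer, and $\ee(x)=e^{2\pi ix}$.

\subsection{The equation of a non-spherical set}

The following is essentially~\cite[Lemma~14]{EGMRSS}.

\begin{lemma}\label{lem:equation}
A set $X=\{x_1,\ldots,x_k\}$ is non-spherical if and only if there are real numbers $c_1,\ldots,c_k$ such that
\begin{equation}\label{eq:relation}
 \sum_i c_i=0,\qquad \sum_i c_ix_i=0,\qquad \sum_i c_i\|x_i\|^2=1.
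\end{equation}
Every copy of $X$, labelled correspondingly, then satisfies \eqref{eq:relation} with the same coefficients.
\end{lemma}

\begin{proof}
The set $X$ is spherical exactly when $\|x\|^2$ agrees on $X$ with an affine function. The first assertion follows by linear duality. Congruences are affine, so they preserve the first two identities. Given those, the third sum equals $\sum_i c_i\|x_i-x_1\|^2$, which depends only on distances.
\end{proof}

\subsection{Equations that require many colors}

Let $c_1,\ldots,c_N$ be algebraically independent real numbers, and put $K=\Q(c_1,\ldots,c_N)$. Let $\Gamma$ be the discrete group of all additive homomorphisms $K\to\T$. It is a vector space over $K$, with $(c\xi)(x)=\xi(cx)$. Its dual $G$ is the Bohr compactification of $K$, a compact connected abelian group containing $K$ as a dense subgroup. We write $\mu$ for the Haar probability measure on $G$ and on its quotients. Multiplication by a nonzero element of $K$ extends to a continuous automorphism of $G$, which preserves $\mu$.

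\begin{theorem}\label{thm:dilates}
Let $N$ be sufficiently large, and put $M=N-\lceil2N^{3/4}\rceil$. If $A\subseteq G$ is compact and $\mu(A)\ge M^{-M}$, then
\[
 c_1A+c_2A+\cdots+c_NA=G.
\]
\end{theorem}

\begin{remark}
One cannot take $M>N$. For $0\ne\xi\in\Gamma$ and $0<w<1/N$, the set of $g$ with $\|\xi(c_ig)\|_\T\le w/2$ for all $i$ has measure $w^N$, and $\xi$ does not take the value $1/2$ on the corresponding sumset. The closest earlier results that we know concern non-invariant equations over the integers. Ruzsa~\cite{Ruzsa} constructed solution-free sets of density $(2k)^{-k}$ for such equations in $k$ variables, and Schoen~\cite{Schoen} found equations whose solution-free sets have density at most $\exp(-ck/\log k)$. Sums of transcendental dilates of finite sets are studied by Conlon and Lim~\cite{CL}.
\end{remark}

To pass from $G$ to colorings of $K$, we use F\o lner's form~\cite{Folner} of a theorem of Bogolyubov. Fix a translation-invariant mean $\mathfrak m$ on $K$.

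\begin{lemma}\label{lem:folner}
Let $A\subseteq K$ satisfy $\mathfrak m(A)>0$. Then its closure $\overline A$ in $G$ has $\mu(\overline A)\ge\mathfrak m(A)$, and there is a neighborhood $O$ of $0$ in $G$ with $O\cap K\subseteq A-A+A-A$.
\end{lemma}

\begin{proof}
On continuous functions on $G$, the mean $\mathfrak m$ agrees with the Haar integral. Applying this to continuous majorants of $1_{\overline A}$ proves the first assertion.

The function $\varphi(t)=\mathfrak m(A\cap(A+t))$ vanishes outside $A-A$, and $\varphi-\mathfrak m(A)^2$ is positive definite. By Bochner's theorem, $\varphi$ is the Fourier transform of a finite positive measure $\sigma$ with an atom at the trivial character. The averages of $\varphi(s)\varphi(t-s)$ over $s$ along a F\o lner sequence in $K$ converge to $\sum_\xi\sigma(\{\xi\})^2\ee(\xi(t))$. This sum vanishes for $t\notin A-A+A-A$, extends continuously to $G$, and is positive at $0$.
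\end{proof}

Call a tuple \emph{admissible} if it has at least four distinct entries.

\begin{proposition}\label{prop:regular}
For every sufficiently large $k$ there are an integer $r\ge k^{k-O(k^{3/4})}$, a finite set $S\subseteq\Q$, and rational numbers $c_1,\ldots,c_k$ with the following properties.
\begin{enumerate}
\item We have $\sum_i c_i=0$ and $1\le|c_i|<2$ for all $i$, and each sign occurs at least twice.
\item Every $r$-coloring of $S$ has a monochromatic admissible solution of
\begin{equation}\label{eq:linear}
 c_1y_1+\cdots+c_ky_k=1.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Put $N=k-8$ and $r=M^M$, with $M$ as in Theorem~\ref{thm:dilates}. Then $\log r=k\log k-O(k^{3/4}\log k)$. Choose algebraically independent $c_1,\ldots,c_N$ with $1<|c_i|<2$ whose sum $u$ satisfies $|u|<2$. Let the last eight coefficients be
\[
 1,\ -1,\ 1,\ -1,\ p,\ p,\ -q,\ -q,\qquad\text{where }p=\frac32-\frac u4,\quad q=\frac32+\frac u4.
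\]
Then (1) holds.

In any $r$-coloring of $K$, some color class $A$ has $\mathfrak m(A)\ge1/r$. In particular $A$ is infinite, so we may assign four distinct elements of $A$ to the last four variables. It remains to represent a prescribed $t\in K$ as an element of
\[
 c_1A+\cdots+c_NA+(A-A+A-A).
\]
By Lemma~\ref{lem:folner} and Theorem~\ref{thm:dilates}, the set $c_1A+\cdots+c_NA$ is dense in $G$. It therefore meets $t-O$, which gives the representation.

By compactness, (2) holds for some finite $S\subseteq K$. The elements of $S$ and the coefficients are rational functions of $c_1,\ldots,c_N$. Substitute for $(c_1,\ldots,c_N)$ a sufficiently close rational point. The elements of $S$ remain defined and distinct, every solution of \eqref{eq:linear} remains a solution, and (1) is preserved.
\end{proof}

\subsection{From equations to configurations}

We use the following classification.

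\begin{theorem}[{\cite[Theorem~1.1]{OpenAI}}]\label{thm:criterion}
Let $W=\{a_1,\ldots,a_s\}$, $s\ge2$, affinely span $\R^d$, and let $F$ be the field generated by its coordinates. Write $p_i=(1,a_i)\in F^{d+1}$, and let $m_F\colon F\otimes_\Q F\to F$ be multiplication. Then $W$ is Ramsey if and only if there is a matrix $P=(P_{ab})_{0\le a,b\le d}$ over $F\otimes_\Q F$ with
\[
 (p_i\otimes1)^{\mathsf T}P(1\otimes p_i)=0\quad(1\le i\le s),\qquad m_F(P_{ab})=\delta_{ab}\quad(1\le a,b\le d).
\]
\end{theorem}

The next lemma is a direct consequence; the rational case is also noted in~\cite[Appendix~A]{Sagdeev}.

\begin{lemma}\label{lem:algebraic}
Every finite spherical set with real algebraic coordinates is Ramsey.
\end{lemma}

\begin{proof}
We may assume that the set has at least two points and, by the Gram--Schmidt process, that it affinely spans $\R^d$. The coefficients of its sphere equation solve a linear system over $F$, so they may be taken in $F$. Thus there is a matrix $Q$ over $F$ with $p_i^{\mathsf T}Qp_i=0$ for all $i$ and $Q_{ab}=\delta_{ab}$ for $a,b\ge1$. Since $F$ is a number field, $F\otimes_\Q F$ is a product of fields, and $m_F$ is the projection onto one factor. The idempotent $\iota$ of that factor satisfies $m_F(\iota)=1$ and annihilates $\ker m_F$. Hence $P=\iota\,(Q\otimes1)$ satisfies Theorem~\ref{thm:criterion}.
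\end{proof}

We also need a version of the product theorem of~\cite{EGMRSS}, in the form used by K\v{r}\'i\v{z}~\cite{Kriz}.

\begin{lemma}\label{lem:product}
For $1\le j\le t$, let $W_j\subseteq W_j'$ be finite sets with $W_j$ Ramsey. For every $r$ there is an $n$ such that each $r$-coloring of $\En$ contains a copy of $W_1'\times\cdots\times W_t'$ with the following property. If the $j$th coordinate of a point lies in $W_j$, then replacing it by another element of $W_j$ does not change the color.
\end{lemma}

\begin{proof}
In a space of large dimension, each copy of $W_j$ extends to a copy of $W_j'$. By compactness, for any given number of colors there is thus a finite set $E_j$, every coloring of which contains a copy of $W_j'$ in which $W_j$ is monochromatic. Choose $E_1,\ldots,E_t$ in this order, with $E_j$ chosen for $r^{n_j}$ colors, where $n_j=\prod_{i<j}|E_i|\prod_{i>j}|W_i'|$.

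Given an $r$-coloring of $E_1\times\cdots\times E_t$, treat $j=t,t-1,\ldots,1$ in turn. At step $j$ the later factors have already been replaced by copies of the $W_i'$. Color each $x\in E_j$ by the coloring of the slice over $x$, and replace $E_j$ by a copy of $W_j'$ in which $W_j$ is monochromatic. The invariance obtained at earlier steps is retained.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $r$, $S$, and $c_1,\ldots,c_k$ satisfy the two properties in Proposition~\ref{prop:regular}. Then some non-spherical $k$-point subset of $\mathbb E^{k-2}$ is $r$-Ramsey.
\end{proposition}

\begin{proof}
Write $c=(c_1,\ldots,c_k)$, and put $B(Q)=\sum_i c_iQ_{ii}$ for a $k\times k$ matrix $Q$. Let $\mathcal S$ be the set of admissible solutions of \eqref{eq:linear} in $S^k$.

We first attach a configuration to each solution. If $I\subseteq\{1,\ldots,k\}$ and $|I|\ge3$, then each $|c_i|$ with $i\in I$ is less than the sum of the others. These numbers are therefore the side lengths of a closed polygon, so there are unit vectors $u_i^I\in\R^2$ with
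\[
 \sum_{i\in I}c_iu_i^I=0.
\]
The real algebraic numbers form a real closed field, so we may take these vectors to have algebraic coordinates. Fix an integer $C>\max S$. For $s\in S$, let $W_s$ be the set of all the vectors $\sqrt{C-s}\,u_i^I$. It lies on a circle, and is Ramsey by Lemma~\ref{lem:algebraic}.

Let $\mathbf y=(y_1,\ldots,y_k)\in\mathcal S$. For each $s\in S$, the set $I(s)=\{i:y_i\ne s\}$ has at least three elements, by admissibility. Define $x_i(\mathbf y)\in\prod_{s\in S}(W_s\cup\{0\})$ by letting its $s$-coordinate be
\[
 0\quad\text{if }s=y_i,\qquad\qquad \sqrt{C-s}\,u_i^{I(s)}\quad\text{if }s\ne y_i.
\]
Then
\[
 \sum_i c_ix_i(\mathbf y)=0,\qquad \|x_i(\mathbf y)\|^2=\sum_{s\in S}(C-s)-C+y_i.
\]
Since $\sum_i c_i=0$, the Gram matrix $Q_{\mathbf y}$ of these $k$ points satisfies $Q_{\mathbf y}c=0$ and $B(Q_{\mathbf y})=\sum_i c_iy_i=1$.

Next we complete all these configurations to the same shape. There is a rational positive semidefinite matrix $P$ with kernel $\R c$ and $B(P)=0$. Indeed, start from the orthogonal projection onto $c^\perp$. The vector $v=c_je_i-c_ie_j$ lies in $c^\perp$, and $B(vv^{\mathsf T})=c_ic_j(c_i+c_j)$, which takes both signs as $i\ne j$ vary. So adding a nonnegative rational multiple of a suitable $vv^{\mathsf T}$ makes $B$ vanish.

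Fix $\mathbf y_0\in\mathcal S$ and put $Q=Q_{\mathbf y_0}+TP$. If the integer $T$ is large, then $Q$ and all the matrices $Q-Q_{\mathbf y}$ are positive semidefinite with kernel $\R c$. Let $X$ be a configuration with Gram matrix $Q$. Its $k$ points are distinct and span an affine space of dimension $k-2$. As $B(Q)=1$, it is non-spherical by Lemma~\ref{lem:equation}.

For $\mathbf y\in\mathcal S$, let $Z_{\mathbf y}=\{z_1(\mathbf y),\ldots,z_k(\mathbf y)\}$ be a configuration with algebraic coordinates and Gram matrix $Q-Q_{\mathbf y}$. Its only linear dependencies are the multiples of $c$, and $B(Q-Q_{\mathbf y})=0$. Thus $Z_{\mathbf y}$ is spherical by Lemma~\ref{lem:equation}, and Ramsey by Lemma~\ref{lem:algebraic}. The points $(x_i(\mathbf y),z_i(\mathbf y))$ have Gram matrix $Q$, so they form a copy of $X$.

Now take any $r$-coloring of $\En$, with $n$ large. By Lemma~\ref{lem:product}, it contains a copy of
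\[
 \prod_{s\in S}(W_s\cup\{0\})\times\prod_{\mathbf y\in\mathcal S}Z_{\mathbf y}
\]
in which the color of a point depends only on the set of $s\in S$ for which its $s$-coordinate is $0$. Give $s$ the color of the points for which this set is $\{s\}$. Some $\mathbf y\in\mathcal S$ is monochromatic. Take the points $(x_i(\mathbf y),z_i(\mathbf y))$, with a fixed element in each of the other factors $Z_{\mathbf y'}$. The $i$th point has the color of $y_i$, so they form a monochromatic copy of $X$.
\end{proof}

\section{Proof of the main results}\label{sec:results}

We start with the uniform coloring. We then deduce the lower bound from Section~\ref{sec:framework}, and finish with the number of colors.

\subsection{The uniform bound}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Take $c=(c_1,\ldots,c_k)$ from Lemma~\ref{lem:equation}, and put $\rho=1/(4k)$. Given $\theta\in\R$ with $\|\theta\|_\T\ge1/4$, color $x\in\En$ red if
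\begin{equation}\label{eq:color}
 \bigl\|\theta c_i\|x\|^2\bigr\|_\T<\rho\qquad(1\le i\le k),
\end{equation}
and blue otherwise. A red copy of $X$ would give $\|\theta\|_\T<k\rho=1/4$ by \eqref{eq:relation}, so there is none. We choose $\theta$ so that every copy of $\alpha\ell_m$ has many red points.

The function $\psi(t)=\max\{0,1-\|t\|_\T/\rho\}$ has nonnegative Fourier coefficients, which sum to $1$, and $\widehat\psi(0)=\rho$. Hence
\[
 F(y):=\prod_{i=1}^k\psi(\theta c_iy)=\sum_{h\in\Z^k}w(h)\,\ee\bigl(\theta(h\cdot c)y\bigr),
\]
where $w(h)\ge0$, $\sum_hw(h)=1$, and $w(0)=\rho^k$. Also $0\le F\le1$, and $F(\|x\|^2)=0$ when $x$ is blue. Put
\[
 \Phi(a)=\max_{b\in\T}\Bigl|\frac1m\sum_{j=0}^{m-1}\ee(aj^2+bj)\Bigr|,\qquad
 E(\theta)=\sum_{h\cdot c\ne0}w(h)\,\Phi\bigl(\theta\alpha^2(h\cdot c)\bigr).
\]
Along a copy $x_0,\ldots,x_{m-1}$ of $\alpha\ell_m$ we have $\|x_j\|^2=\alpha^2j^2+\beta j+\gamma$ for some $\beta,\gamma\in\R$. The proportion of red points is therefore at least
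\begin{equation}\label{eq:proportion}
 \frac1m\sum_{j=0}^{m-1}F(\|x_j\|^2)\ge\rho^k-E(\theta).
\end{equation}

Expanding the square gives
\[
 \Phi(a)^2\le\frac1m+\frac2{m^2}\sum_{d=1}^{m-1}\min\Bigl\{m,\frac1{2\|2da\|_\T}\Bigr\}.
\]
Each minimum has integral $1+\log m$ over $a\in[0,1]$. By the Cauchy--Schwarz inequality,
\[
 \int_0^1\Phi(a)\,da\le\varepsilon:=\sqrt{\frac{3+2\log m}m}.
\]
Since $\Phi$ is bounded and periodic, the mean of $E$ over $[0,T]$ tends to a limit of at most $\varepsilon$ as $T\to\infty$. Thus $E(\theta)>3\varepsilon$ only on a set of upper density at most $1/3$, whereas $\|\theta\|_\T\ge1/4$ on a set of density $1/2$. So we can choose $\theta$ with $\|\theta\|_\T\ge1/4$ and $E(\theta)\le3\varepsilon$. For $k\ge3$ we have $36(3+4k\log(16k))\le16^k$, which says that $3\varepsilon\le\rho^k/2$. By \eqref{eq:proportion}, every copy of $\alpha\ell_m$ has at least $\rho^km/2$ red points. This proves the first assertion.

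For the second, we thin the progression at random. This is the usual construction of an $\varepsilon$-net~\cite{HW}; Kova\v{c} and Santos Sep\v{c}i\'c~\cite{KS} use it in a related density problem. The set of red indices along a copy of $\alpha\ell_m$ is an intersection of $k$ sets of the form
\[
 \{0\le j<m:\|aj^2+bj+b'\|_\T<\rho\},\qquad(a,b,b')\in[0,1)^3.
\]
Such a set is determined by the position of $(a,b,b')$ relative to the $O(m^3)$ planes $aj^2+bj+b'=l\pm\rho$, where $0\le j<m$ and $0\le l\le m^2$. So there are $m^{O(k)}$ possible intersections, in a family that depends only on $k$. A sample of $t$ independent uniform indices misses a given set of size at least $\rho^km/2$ with probability at most $\exp(-\rho^kt/2)$. For some $t=O(\rho^{-k}k\log m)$, there is therefore a sample meeting every member of the family of at least that size. Let $Y_k$ be the corresponding subset of $\ell_m$. Each copy of $\alpha Y_k$ extends to a copy of $\alpha\ell_m$, and so contains a red point.
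\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Propositions~\ref{prop:regular} and~\ref{prop:transfer} give $X$ and $r$. The last assertion follows by an argument of Szlam~\cite{Szlam}; see also~\cite{ConlonFox}. Let $n$ be such that every $r$-coloring of $\En$ has a monochromatic copy of $X$. Suppose that $Y\subseteq\En$ has at most $r$ points, and that a red--blue coloring has no blue copy of $Y$. Label each $x\in\En$ by a point $y\in Y$ for which $x+y$ is red. Some copy of $X$ has a constant label $y$, and its translate by $y$ is red.
\end{proof}

The constant in the exponent for progressions remains open. Our results place the optimal length between $k^{(1-o(1))k}$ and $k^{(2+o(1))k}$. For $X=\ell_3$, Theorem~\ref{thm:uniform} is of course numerically much weaker than \eqref{eq:LY}.

\subsection{The number of colors}

\begin{proof}[Proof of Theorem~\ref{thm:colors}]
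The lower bound is Theorem~\ref{thm:lower}, since non-spherical sets are not Ramsey. For the upper bound, let $X$ be a non-Ramsey set of $k$ points and fix $n$. There are functions $H_1,\ldots,H_k\colon\En\to\R$ such that
\begin{equation}\label{eq:obstruction}
 \sum_iH_i(x)=0\quad(x\in\En),\qquad \sum_iH_i(x_i)=\frac{k+1}2
\end{equation}
for every labelled copy $x_1,\ldots,x_k$ of $X$. If $X$ is non-spherical, take $H_i(x)=\frac{k+1}2c_i\|x\|^2$. For a general non-Ramsey set, such functions are constructed, up to a constant factor, in the necessity proof of Theorem~\ref{thm:criterion}; see~\cite[Section~2]{OpenAI}.

Fix $x$, and let $\{\cdot\}$ denote the fractional part. The periodic function $t\mapsto\sum_i\{H_i(x)+t\}$ has mean $k/2$, and it increases continuously apart from downward jumps. It therefore equals $k/2$ at some $t=t(x)\in[0,1)$. Put $n_i(x)=\lfloor H_i(x)+t(x)\rfloor$. Then
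\[
 \sum_in_i(x)=kt(x)-\frac k2.
\]
The left side is an integer, so $t(x)$ has at most $k$ possible values. Color $x$ by $t(x)$ and the residues of $n_1(x),\ldots,n_{k-1}(x)$ modulo $k+1$. These data also determine the residue of $n_k(x)$. The number of colors is at most $k(k+1)^{k-1}<ek^k$.

If $x_1,\ldots,x_k$ have the same color, with common value $t$, then
\[
 \sum_iH_i(x_i)=\sum_in_i(x_i)-kt+\sum_i\{H_i(x_i)+t\}\in\Bigl[-\frac k2,\frac k2\Bigr)\pmod{k+1}.
\]
This interval does not contain $(k+1)/2$ modulo $k+1$. By \eqref{eq:obstruction}, no copy of $X$ is monochromatic.
\end{proof}

\section{Proof of the theorem on sums of dilates}\label{sec:dilates}

It remains to prove Theorem~\ref{thm:dilates}. In this section, subspaces of $\Gamma$ and their dimensions are taken over $\Q$. For a subspace $U$, let $U^\perp\subseteq G$ be its annihilator and $\pi_U\colon G\to G_U=G/U^\perp$ the quotient map. The group $G_U$ is connected, with dual $U$. Linearly independent characters are independent and uniformly distributed under Haar measure.

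We spend a small number of the summands to produce a coset of $U^\perp$ with $\dim U$ small. On $G_U$, the remaining dilates then depend on independent coordinates of $G$, and Kneser's inequality applies.

\subsection{Cosets in sumsets}

The first lemma is Bogolyubov's argument, combined with the inequality of Chang~\cite{Chang}.

\begin{lemma}\label{lem:coset}
Let $H$ be a compact abelian group whose dual is a vector space over $\Q$. Let $L\ge1$ and $s\ge4$, and let $A_1,\ldots,A_s\subseteq H$ be compact sets of measure at least $e^{-L}$. Then $A_1+\cdots+A_s$ contains a coset of $U^\perp$, for some subspace $U$ of the dual with
\[
 \dim U\le2sLe^{8L/s}.
\]
\end{lemma}

\begin{proof}
Put $\nu_i=1_{A_i}/\mu(A_i)$. Given linearly independent characters $\xi_1,\ldots,\xi_t$, let
\[
 \sigma=\sum_l|\widehat\nu_i(\xi_l)|^2,\qquad f=\sum_l\operatorname{Re}\bigl(\widehat\nu_i(\xi_l)\,\ee(\xi_l)\bigr).
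\]
Then $\int f\nu_i\,d\mu=\sigma$. The terms of $f$ are independent and have mean zero, so Hoeffding's lemma gives $\int e^f\,d\mu\le e^{\sigma/2}$. By Jensen's inequality, $e^\sigma\le\int e^f\nu_i\,d\mu\le e^{L+\sigma/2}$, whence $\sigma\le2L$.

Put $\eta=e^{-4L/s}$, and let $U$ be the span of all $\xi$ such that $|\widehat\nu_i(\xi)|\ge\eta$ for some $i$. We have just shown that $\dim U\le2sL\eta^{-2}$. The continuous function $\nu_1*\cdots*\nu_s$ has an absolutely convergent Fourier series. Its terms with $\xi\notin U$ have total absolute value at most
\[
 \eta^{s-2}\|\nu_1\|_2\|\nu_2\|_2\le e^{-2L}e^L<1.
\]
The other terms sum to a real continuous $U^\perp$-invariant function of mean $1$, which is at least $1$ on some coset. The convolution is positive on that coset.
\end{proof}

\subsection{Sums of two dilates}

Let $U\subseteq\Gamma$ be a finite-dimensional subspace. After clearing denominators, $U$ lies in a free $\Q[c_1,\ldots,c_N]$-submodule of $\Gamma$, with basis $\gamma_1,\ldots,\gamma_d$, say. Order the \emph{monomials} $c_1^{a_1}\cdots c_N^{a_N}\gamma_l$ lexicographically by $(l,a_1,\ldots,a_N)$. Multiplication by $c_i$ preserves this order. For a finite-dimensional subspace $V$ of the module, let $\lead(V)$ be the set of leading monomials of its nonzero elements. Then $|\lead(V)|=\dim V$, and $V$ has a basis with these leading monomials and with leading coefficients $1$.

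We need a standard edge-isoperimetric bound.

\begin{lemma}\label{lem:edges}
Fix $i$, and let $P$ be a nonempty finite set of monomials. There are at most $|P|\log_2|P|$ pairs $(\tau,j)$ with $j\ne i$ and $c_i\tau,c_j\tau\in P$.
\end{lemma}

\begin{proof}
We use induction on $|P|$. If there is such a pair, then for some $j\ne i$ the exponent of $c_j$ is not constant on $P$. Split $P$ by a threshold on this exponent into nonempty parts of sizes $n_1\le n_2$. A pair $(\tau,j')$ joining the two parts has $j'=j$, and these pairs form a matching, so there are at most $n_1$ of them. Finally,
\[
 n_1\log_2n_1+n_2\log_2n_2+n_1\le(n_1+n_2)\log_2(n_1+n_2).\qedhere
\]
\end{proof}

The next lemma is the key step. It shows that adding two suitable dilates of $A$ reduces the logarithm of the inverse density by a factor of nearly $N$, provided that we look only at a quotient of moderate dimension. The use of entropy to bound sumsets follows~\cite{Tao}.

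\begin{lemma}\label{lem:pair}
Let $A\subseteq G$ be compact with $\mu(A)\ge e^{-L}$, let $U\ne0$ be a finite-dimensional subspace of $\Gamma$, and let $J\subseteq\{1,\ldots,N\}$ with $|J|\ge2$. Then there are distinct $i,j\in J$ such that
\[
 \mu\bigl(\pi_U(c_iA+c_jA)\bigr)\ge\exp\Bigl(-\frac{L\log_2(N\dim U)}{|J|-1}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the compact dual of $\Q$. For $g\in G$ and $\xi\in\Gamma$, let $g_\xi\in\Sigma$ be the character $q\mapsto(q\xi)(g)$. This is $\Q$-linear in $\xi$, and $(cg)_\xi=g_{c\xi}$. A basis of a finite-dimensional subspace $V$ thus identifies $G_V$ with $\Sigma^{\dim V}$.

For a random variable $R$ with values in a power of $\Sigma$, let $D(R)$ be the Kullback--Leibler divergence of its law from Haar measure. Let $D(R\mid R')$ be the expected divergence of its conditional law given $R'$. We use four standard facts:
\begin{enumerate}
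\item the chain rule $D(R,R')=D(R')+D(R\mid R')$ holds;
\item conditioning on more information does not decrease $D(R\mid R')$, and information independent of $(R,R')$ does not change it;
\item adding a function of $R'$ to $R$ does not change $D(R\mid R')$;
\item if $R$ takes its values in a set of measure $\beta$, then $\beta\ge e^{-D(R)}$.
\end{enumerate}

Put $V=c_1U+\cdots+c_NU$. Choose bases $(\xi_\tau)_{\tau\in\lead(U)}$ of $U$ and $(\zeta_\kappa)_{\kappa\in\lead(V)}$ of $V$, indexed by their leading monomials and with leading coefficients $1$. Let $Y,Y'$ be independent uniform elements of $A$, and define
\[
 w(\kappa)=D\bigl(Y_{\zeta_\kappa}\bigm|(Y_{\zeta_{\kappa'}})_{\kappa'<\kappa}\bigr)\ge0\qquad(\kappa\in\lead(V)).
\]
The law of $\pi_VY$ has density at most $e^L$, so the chain rule gives
\begin{equation}\label{eq:total}
 \sum_\kappa w(\kappa)=D(\pi_VY)\le L.
\end{equation}

Fix $i\ne j$ and put $Z=c_iY+c_jY'$, so that $Z_\xi=Y_{c_i\xi}+Y'_{c_j\xi}$. Let $\tau\in\lead(U)$. The characters $c_i\xi_{\tau'}$ with $\tau'<\tau$, and the character $c_i\xi_\tau-\zeta_{c_i\tau}$, all lie in the span of the $\zeta_\kappa$ with $\kappa<c_i\tau$. Hence $\pi_VY'$ and $(Y_{\zeta_\kappa})_{\kappa<c_i\tau}$ together determine all the $Z_{\xi_{\tau'}}$ with $\tau'<\tau$, as well as the difference $Z_{\xi_\tau}-Y_{\zeta_{c_i\tau}}$. Facts (2) and (3) give
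\[
 D\bigl(Z_{\xi_\tau}\bigm|(Z_{\xi_{\tau'}})_{\tau'<\tau}\bigr)\le w(c_i\tau).
\]
The same bound holds with $j$ in place of $i$. By the chain rule,
\begin{equation}\label{eq:minimum}
 D(\pi_UZ)\le\sum_{\tau\in\lead(U)}\min\{w(c_i\tau),w(c_j\tau)\}.
\end{equation}

Let $P_t=\{\kappa:w(\kappa)>t\}$. The minimum in \eqref{eq:minimum} is the measure of the set of $t>0$ for which $c_i\tau,c_j\tau\in P_t$. By Lemma~\ref{lem:edges} and \eqref{eq:total}, the sum of the right side of \eqref{eq:minimum} over all ordered pairs of distinct $i,j\in J$ is at most
\[
 |J|\log_2(\dim V)\int_0^\infty|P_t|\,dt\le|J|\,L\log_2(N\dim U).
\]
There are $|J|(|J|-1)$ such pairs. For one of them, $D(\pi_UZ)\le L\log_2(N\dim U)/(|J|-1)$, and fact (4) finishes the proof.
\end{proof}

\subsection{Covering the group}

We use Kneser's inequality~\cite{Kneser}: nonempty compact subsets $A_1,A_2$ of a compact connected abelian group satisfy
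\[
 \mu(A_1+A_2)\ge\min\{1,\mu(A_1)+\mu(A_2)\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:dilates}]
Put $L=N\log N$, so that $\mu(A)\ge e^{-L}$, and let $s=\lceil N^{3/4}\rceil$. By Lemma~\ref{lem:coset}, the set $c_1A+\cdots+c_sA$ contains a coset of $U^\perp$ for some subspace $U$. If $U=0$ we are done. Otherwise
\[
 \log(N\dim U)=O(N^{1/4}\log N).
\]

By Lemma~\ref{lem:pair}, there is an integer $L'\ge4$ with $L'=O(N^{1/4}\log^2N)$ such that any set of at least $N/2$ indices contains a pair $i\ne j$ with
\[
 \mu\bigl(\pi_U(c_iA+c_jA)\bigr)\ge e^{-L'}.
\]
Choose greedily $L'$ disjoint such pairs among the indices greater than $s$. Apply Lemma~\ref{lem:coset} in $G_U$ to the resulting $L'$ sets. Their sum contains a coset of the annihilator of a subspace $U'\subseteq U$ with
\[
 \dim U'\le2e^8(L')^2=O(N^{1/2}\log^4N).
\]
Together with the first $s$ summands, this shows that the $s+2L'$ dilates used so far have a sum containing a coset of $(U')^\perp$ in $G$. It now suffices to show that the images of the unused dilates sum to $G_{U'}$. We may assume $U'\ne0$.

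Join distinct indices $i$ and $j$ by an edge if $c_i\lead(U')$ and $c_j\lead(U')$ intersect. In that case $e_i-e_j$ is the difference of the exponent vectors of two elements of $\lead(U')$. These differences span a space of dimension less than $\dim U'$, and the edges of a spanning forest give linearly independent vectors $e_i-e_j$. So at most $2\dim U'$ indices lie on an edge. For large $N$,
\[
 s+2L'+2\dim U'\le2N^{3/4},
\]
and hence there is a set $J$ of $M$ unused indices lying on no edge.

The sets $c_i\lead(U')$ with $i\in J$ are pairwise disjoint, so the sum of the subspaces $c_iU'$ is direct. Therefore, when $g$ has Haar distribution on $G$, the elements $\pi_{U'}(c_ig)$ with $i\in J$ are independent and have Haar distribution on $G_{U'}$. Put $A_i=\pi_{U'}(c_iA)$. Every $g\in A$ satisfies $\pi_{U'}(c_ig)\in A_i$ for all $i$, so
\[
 \prod_{i\in J}\mu(A_i)\ge\mu(A)\ge M^{-M}.
\]
By the inequality of arithmetic and geometric means, $\sum_{i\in J}\mu(A_i)\ge1$. Kneser's inequality shows that the compact set $\sum_{i\in J}A_i$ has full measure. It is therefore all of $G_{U'}$, as required.
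\end{proof}

\begin{thebibliography}{99}
\bibitem{Chang} M.-C. Chang, A polynomial bound in Freiman's theorem, \emph{Duke Math. J.} 113 (2002), 399--419.
\bibitem{ConlonFox} D. Conlon and J. Fox, Lines in Euclidean Ramsey theory, \emph{Discrete Comput. Geom.} 61 (2019), 218--225.
\bibitem{CF} D. Conlon and J. F\"uhrer, Non-spherical sets versus lines in Euclidean Ramsey theory, arXiv:2406.07718.
\bibitem{CL} D. Conlon and J. Lim, Sums of transcendental dilates, \emph{Bull. Lond. Math. Soc.} 55 (2023), 2400--2406.
\bibitem{CW} D. Conlon and Y.-H. Wu, More on lines in Euclidean Ramsey theory, \emph{C. R. Math. Acad. Sci. Paris} 361 (2023), 897--901.
\bibitem{CMY} G. Currier, K. Moore, and C. H. Yip, Avoiding short progressions in Euclidean Ramsey theory, arXiv:2404.19233.
\bibitem{EGMRSS} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer, and E. G. Straus, Euclidean Ramsey theorems. I, \emph{J. Combin. Theory Ser. A} 14 (1973), 341--363.
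\bibitem{Folner} E. F\o lner, Generalization of a theorem of Bogolio\`uboff to topological abelian groups, \emph{Math. Scand.} 2 (1954), 5--18.
\bibitem{FT} J. F\"uhrer and G. T\'oth, Progressions in Euclidean Ramsey theory, arXiv:2402.12567.
\bibitem{HW} D. Haussler and E. Welzl, $\varepsilon$-nets and simplex range queries, \emph{Discrete Comput. Geom.} 2 (1987), 127--151.
\bibitem{HHL} R. Hoff, G. Hu, and Y. Liu, Euclidean Ramsey theory for lines and finite configurations, arXiv:2611.14131.
\bibitem{Kneser} M. Kneser, Summenmengen in lokalkompakten abelschen Gruppen, \emph{Math. Z.} 66 (1956), 88--110.
\bibitem{KS} V. Kova\v{c} and A. A. Santos Sep\v{c}i\'c, Near-optimal density theorems for large dilates of large point configurations, preprint, 2026.
\bibitem{Kriz} I. K\v{r}\'i\v{z}, Permutation groups in Euclidean Ramsey theory, \emph{Proc. Amer. Math. Soc.} 112 (1991), 899--907.
\bibitem{LY} H. C. Leung and C. H. Yip, Avoiding short progressions in Euclidean Ramsey theory II, arXiv:2611.12360.
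\bibitem{OpenAI} OpenAI, A classification of finite Euclidean Ramsey configurations, preprint, September 23, 2026, \url{https://github.com/openai/math}.
\bibitem{Ruzsa} I. Z. Ruzsa, Solving a linear equation in a set of integers II, \emph{Acta Arith.} 72 (1995), 385--397.
\bibitem{Sagdeev} A. Sagdeev, Ramsey sets are canonically Ramsey, arXiv:2611.20270.
\bibitem{Schoen} T. Schoen, On sets of natural numbers without solution to a noninvariant linear equation, \emph{Acta Arith.} 93 (2000), 149--155.
\bibitem{Straus} E. G. Straus, A combinatorial theorem in group theory, \emph{Math. Comp.} 29 (1975), 303--309.
\bibitem{Szlam} A. D. Szlam, Monochromatic translates of configurations in the plane, \emph{J. Combin. Theory Ser. A} 93 (2001), 173--176.
\bibitem{Tao} T. Tao, Sumset and inverse sumset theory for Shannon entropy, \emph{Combin. Probab. Comput.} 19 (2010), 603--639.
\end{thebibliography}

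\end{document}
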